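\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\cb}{\bar c}
\newcommand{\wX}{\widehat X}

\title{Partially Mixing Subshifts of Minimal Word Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the word complexity cutoffs for partial, light and mild mixing. They coincide with the cutoffs for weak mixing, which disproves three conjectures of Creutz.

For every $\epsilon>0$ there is a minimal, uniquely ergodic, partially mixing subshift with $\liminf p(n)/n<1+\epsilon$ and $\limsup p(n)/n<\frac32+\epsilon$. Neither constant can be lowered. For every $\alpha<1$ there is an $\alpha$-partially mixing subshift with $p(n)=O(n)$.

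Conversely, $\alpha$-partial mixing forces $\liminf p(n)/n\geq\min(2,\frac1{1-\alpha})$, and this is sharp to first order as $\alpha\to0$.
\end{abstract}

\section*{Introduction}

Between strong and weak mixing lies the hierarchy
\[
\text{strong}\ \Rightarrow\ \text{partial}\ \Rightarrow\ \text{light}\ \Rightarrow\ \text{mild}\ \Rightarrow\ \text{weak}.
\]
A transformation is $\alpha$-partially mixing when $\liminf\mu(A\cap T^{-t}B)\geq\alpha\mu(A)\mu(B)$ for all sets $A,B$, so that a fixed share of the space is mixed at every large time. All of these properties occur at zero entropy. The question of how many words $p(n)$ of length $n$ a subshift needs in order to carry them goes back to Ferenczi \cite{Fer96}.

The two ends of the hierarchy are understood. Following work with Pavlov and Rodock \cite{CPR23}, Creutz \cite{Cre26a} proved that strong mixing occurs at every superlinear complexity and never when $\liminf p(n)/n<\infty$. Creutz and Pavlov \cite{CP23,CP24} proved that a minimal subshift with $\limsup p(n)/n<\frac32$ has discrete spectrum, and that weak mixing occurs at $\frac32$.

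For the middle of the hierarchy, Creutz \cite{Cre26b} recently constructed partially mixing subshifts with $\liminf p(n)/n<2+\epsilon$. His examples have $\limsup p(n)/n=\infty$, and he showed that $2$ is optimal among rank-one subshifts. He conjectured that, for all subshifts,
\begin{itemize}
\item $\alpha$-partial mixing implies $\liminf p(n)/n\geq2+\frac{\alpha}{1+\alpha}$;
\item light mixing implies $\liminf p(n)/n\geq2$; and
\item light mixing implies $\limsup p(n)/n=\infty$.
\end{itemize}
All three statements are false. Partial mixing appears as soon as discrete spectrum is no longer forced:

\begin{maintheorem}\label{A}
For every $\epsilon>0$ there is a minimal, uniquely ergodic, partially mixing subshift on two letters with
\[
\liminf\frac{p(n)}n<1+\epsilon\qquad\text{and}\qquad\limsup\frac{p(n)}n<\frac32+\epsilon.
\]
\end{maintheorem}

At a larger but still linear complexity, the share that is mixed can be almost everything:

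\begin{maintheorem}\label{B}
For every $\alpha<1$ there is a minimal, uniquely ergodic, $\alpha$-partially mixing subshift on two letters with $p(n)=O(n)$.
\end{maintheorem}

By \cite{Cre26a}, the value $\alpha=1$ is impossible in Theorem~\ref{B}. By \cite{CP24}, the constant $\frac32$ in Theorem~\ref{A} is optimal. The first conjecture is replaced by the following bound.

\begin{maintheorem}\label{C}
Let $\mu$ be a nonatomic ergodic measure on a subshift and let $K=\liminf p(n)/n$. If $\mu$ is $\alpha$-partially mixing, then $K\geq\min(2,\frac1{1-\alpha})$. If $K=1$, then $\mu$ is rigid and so is not mildly mixing.
\end{maintheorem}

The examples for Theorem~\ref{A} have $K\leq1+\alpha+O(\alpha^2)$, so this bound is sharp to first order. Taken together, the results leave only two cutoffs in the hierarchy. Strong mixing begins at superlinear complexity. The other four properties all begin at $\liminf p(n)/n=1$ and $\limsup p(n)/n=\frac32$.

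Our examples, which we call relay subshifts, are built in long rounds. Each round repeats one cutting and stacking pattern, as in Chacon's transformation \cite{Cha69}, with a word as its spacer. At the end of the round the spacer is replaced by a longer word containing the current block. This keeps the complexity linear, and it makes the spacer lengths mixing times. At any large time, two orbit segments that differ by one spacer then cannot both fail to be mixed. Since the spacer is not a run of a single letter, the rank-one bounds of \cite{Cre26b} do not apply.

Several ingredients have precedents. The substitutions behind Theorem~\ref{A} belong to the family in \cite{CP23,CP24}, and related rank-one patterns appear in \cite{Cre24}. The pattern for Theorem~\ref{B} is a staircase of bounded size, after Adams \cite{Ada98}. Comparing segments that differ by a spacer is the idea of del Junco, Rahe and Swanson \cite{dJRS80}. Lemma~\ref{digits} uses the classical carry recursion for generalized Morse sequences \cite{Kea68,CKM77}.

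We do not decide whether partial mixing occurs with $\limsup p(n)/n$ exactly $\frac32$, nor the remaining conjecture of \cite{Cre26b}, that light mixing occurs with $\liminf p(n)/n$ exactly $2$. Our examples are not substitutions or interval exchanges, the classical classes for which strong mixing is excluded \cite{DK78,Kat80}.

\section{Definitions and preliminaries}

\subsection{Symbolic dynamics}

A \textbf{subshift} is a closed subset $X$ of $\mathcal A^{\mathbb Z}$, with $\mathcal A$ finite, that is invariant under the shift $T$. Its \textbf{word complexity} $p(n)$ counts the words of length $n$ occurring in $X$. We write $|w|$ for the length of a word and number its positions from $0$.

The \textbf{Rauzy graph} of order $n$ has the words of length $n$ as vertices. Each word of length $n+1$ is an edge from its prefix to its suffix, labeled by its last letter.

\subsection{Ergodic theory}

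Let $\mu$ be an invariant probability measure. For $0<\alpha<1$, it is \textbf{$\alpha$-partially mixing} if
\[
\liminf_{t\to\infty}\mu(A\cap T^{-t}B)\geq\alpha\mu(A)\mu(B)
\]
for all measurable $A,B$. By approximation, it suffices to check this for sets determined by finitely many coordinates.

The measure is \textbf{lightly mixing} if this $\liminf$ is positive whenever $\mu(A)\mu(B)>0$. It is \textbf{rigid} if there are $t_n\to\infty$ with $\mu(A\triangle T^{-t_n}A)\to0$ for all $A$. It is \textbf{mildly mixing} if it has no nontrivial rigid factor.

For a real function $g$ we write $\mu(g)=\int g\,d\mu$ and $\cov_g(t)=\mu(g\cdot g\circ T^t)-\mu(g)^2$. We also write $\chi(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$.

\section{Relay subshifts}

Fix integers $Q\geq3$, $a\geq1$ and $c_0,\dots,c_{Q-2}\geq0$, and let $\cb$ be the average of the $c_i$.

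\begin{definition}
Given $0=k_0<k_1<\cdots$, set $B_0=0$ and $s_0=1$, and define
\[
B_{k+1}=B_k\,s_r^{c_0}\,B_k\,s_r^{c_1}\cdots B_k\,s_r^{c_{Q-2}}\,B_k\quad(k_r\leq k<k_{r+1}),
\qquad s_{r+1}=s_r^a\,C_r\,s_r^a,
\]
where the \textbf{cell} $C_r$ is specified below. The \textbf{relay subshift} $X$ consists of the sequences all of whose subwords occur in some $B_k$. The indices $k_r\leq k<k_{r+1}$ form \textbf{round} $r$. We write $L_r=k_{r+1}-k_r$ and $e_r=|s_r|$.
\end{definition}

We use two choices of parameters. In each, $B_{k_{r+1}}$ is a concatenation of $A$ cells $C_r$ and $A'$ words $s_r$. Put
\[
\Delta=2aA-A',\qquad\lambda=\frac{\Delta}{A+\cb}.
\]

\textbf{Type I.} Let $q\geq7$ be one less than a power of $2$, and let $Q=q^2$ and $a=1$. Let $c_i=1$ if $q$ divides $i+1$, and $c_i=0$ otherwise. Let $C_r=(B_{k_{r+1}-1})^q$. Then $A=q$, $A'=q-1$, $\Delta=q+1$ and $\lambda=(q+1)^2/(q^2+q+1)$.

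\textbf{Type II.} Let $Q\geq8$ be a power of $2$, let $c_i=i$, and let $C_r=B_{k_{r+1}-4}$. Then $\cb=Q/2-1$ is odd, $A=Q^4$ and $A'=\cb(Q^4-1)$. Since $\gcd(2A,A')=1$, Dirichlet's theorem lets us fix $a\geq8Q$ such that $\Delta$ is prime.

In both types $\lambda>1$ is rational and not an integer, so $\log_Q\lambda$ is irrational. We always assume that $L_r$ is nondecreasing, that $L_r\to\infty$, and that $Q^{L_0-4}\geq2a$. By induction,
\begin{equation}\label{sizes}
e_r\leq|B_{k_r}|,\qquad|C_r|\geq Q^{L_r-4}|B_{k_r}|,\qquad e_{r+1}\leq2|C_r|\leq\frac2A|B_{k_{r+1}}|.
\end{equation}
Unless stated otherwise, implied constants depend only on $Q$, $a$ and the $c_i$.

\subsection{Copies and gaps}

The recursion designates certain occurrences of $B_k$, $C_r$ and $s_r$ inside later words. We call these occurrences \textbf{copies}. Mark each position of $\lim_kB_k$ with the list of words of which a copy starts there, and let $\wX$ be the set of limit points of the shifts of this marked sequence. Forgetting the marks maps $\wX$ onto $X$.

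Fix an invariant probability measure $\mu$ on $\wX$. By invariance, the measure of the event that the origin is at position $u$ of a copy does not depend on $u$. This remains true if we also prescribe the arrangement of the surrounding copies.

\begin{lemma}\label{gaps}
Let $k$ be in round $r$. Every point of $\wX$ is a concatenation of copies of $B_k$ separated by gaps $s_r^c$ or $s_{r+1}^c$ with $0\leq c\leq2a$.

If $k\leq k_{r+1}-4$, only the gaps $s_r^c$ occur, and the same holds with $C_r$ in place of $B_k$. In type I, only the gaps $s_r^c$ with $c\leq1$ occur.

The subshift $X$ is minimal and uniquely ergodic.
\end{lemma}

\begin{proof}
Argue inside a long word $B_{k'}$, descending through the rounds. Suppose that it is a concatenation of copies of $B_{k_{r+1}}$ and $s_{r+1}$, and expand these. The word $s_{r+1}$ expands into copies of $B_k$ and $s_r$, except in type II with $k>k_{r+1}-4$, where we leave it as part of a gap.

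The resulting gaps $s_r^c$ have $c$ equal to some $c_i$, or to $0$, $a$ or $2a$. The last value arises only between adjacent copies of $s_{r+1}$, which by induction do not occur in type I.

Thus each $B_k$ occurs with bounded gaps, which gives minimality. For $k=k_{r+1}-4$, the gaps fill a proportion $O(Q^{-L_r})\to0$ of every orbit. So word frequencies are uniformly approximated by those in $B_k$, which gives unique ergodicity.
\end{proof}

\subsection{Weak mixing of a single round}

\begin{lemma}\label{coprime}
If $\gcd(e_r,Q|B_{k_r}|)=1$, then $\gcd(e_{r+1},Q|B_{k_{r+1}}|)=1$ for infinitely many choices of $L_r$.
\end{lemma}

\begin{proof}
Within the round, $|B_{k+1}|\equiv Q|B_k|\pmod{e_r}$. So $|C_r|$ is coprime to $e_r$, and hence so is $e_{r+1}=|C_r|+2ae_r$. Since $|B_{k_{r+1}}|=Ae_{r+1}-\Delta e_r$, it suffices to make $e_{r+1}$ coprime to $Q\Delta$.

In type I, every $|B_k|$ is odd, so $e_{r+1}$ is odd. Also $e_{r+1}\equiv2e_r\pmod q$. Since $\Delta$ is a power of $2$, every $L_r$ works.

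In type II, $e_r$ and $\cb$ are odd, so $|C_r|$ and $e_{r+1}$ are odd. Moreover
\[
e_{r+1}=Q^{L_r-4}\bigl(|B_{k_r}|+\cb e_r\bigr)+(2a-\cb)e_r.
\]
The prime $\Delta$ exceeds both $Q$ and $2a-\cb$. If it divided $e_{r+1}$ for two consecutive values of $L_r$, it would divide $|B_{k_r}|+\cb e_r$ and then $e_r$, contrary to the hypothesis.
\end{proof}

The hypothesis holds for $r=0$, and we choose every $L_r$ so as to preserve it. Let $X^{(r)}$ be the subshift obtained by never ending round $r$. It is uniquely ergodic, by the argument of Lemma~\ref{gaps}.

\begin{lemma}\label{wm}
The subshift $X^{(r)}$ is weakly mixing.
\end{lemma}

\begin{proof}
Let $F$ be an eigenfunction with $|F|=1$ and eigenvalue $\zeta$. Let $F_0$ depend on finitely many coordinates. Each $B_{k+1}$ contains two copies of $B_k$ at distance $d=|B_k|+c_ie_r$. So, for large $k$, we have $F_0\circ T^d=F_0$ on a set of measure at least $1/(2Q)$, and therefore $|\zeta^d-1|=O(\|F-F_0\|_2)$.

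It follows that $\zeta^{|B_k|+c_ie_r}\to1$ for each $i$. The $c_i$ take the values $0$ and $1$, so $\zeta^{e_r}=1$ and $\zeta^{|B_k|}\to1$. Since $|B_k|$ is coprime to $e_r$, we get $\zeta=1$.
\end{proof}

\section{Word complexity of relay subshifts}

\begin{proposition}\label{linear}
Every relay subshift has $p(n)=O(n)$.
\end{proposition}

\begin{proof}
Take the least $k$ with $|B_k|\geq n$, so that $|B_k|=O(n)$. Every word of length $n$ occurs in $B_kGB_k$ for one of the boundedly many gaps $G$ of Lemma~\ref{gaps}. Each of these gaps has length $O(|B_k|)$ by \eqref{sizes}.
\end{proof}

\subsection{Type I subshifts}

In this subsection the implied constants are absolute. For $k$ in round $r$, set
\[
v_{2k}=B_k,\qquad w_{2k}=B_ks_r,\qquad v_{2k+1}=B_k^qs_r,\qquad w_{2k+1}=B_k^q.
\]
Substituting the definitions gives
\begin{equation}\label{vw}
v_{l+1}=v_l^{q-1}w_l,\qquad w_{l+1}=v_l^{\,b_l},
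\end{equation}
where $b_l=q+1$ at the last step of a round and $b_l=q$ otherwise. Also $|w_l|-|v_l|=\pm e_r$, and $e_r\leq2|v_l|/q$ for $r\geq1$ by \eqref{sizes}.

\begin{lemma}\label{runs}
Every point of $\wX$ is a concatenation of the words $v_l$ and $w_l$, which we call level-$l$ letters. Successive letters $w_l$ are separated by a \emph{short run} $v_l^{q-1}$ or a \emph{long run} $v_l^{q-1+b_l}$.

Per level-$l$ letter, short runs have frequency $q^{-1}+O(q^{-2})$ and long runs have frequency $q^{-2}+O(q^{-3})$.
\end{lemma}

\begin{proof}
The decomposition follows from Lemma~\ref{gaps} and \eqref{vw}. Each $w_l$ ends a $v_{l+1}$, so letters $w_l$ are at least $q$ apart. Applying this at level $l+1$ gives the two run lengths, with one long run for each $w_{l+1}$.

If $\phi_l\leq1/q$ is the frequency of $w_l$, then
\[
\phi_l=\frac{1-\phi_{l+1}}{q(1-\phi_{l+1})+b_l\phi_{l+1}}=q^{-1}+O(q^{-2}).
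\]
Long runs have frequency $\phi_{l+1}/(q+O(q^{-1}))$, and the remaining runs are short.
\end{proof}

\begin{proposition}\label{slopes}
In type I,
\[
\liminf\frac{p(n)}n\leq1+\frac1q+O(q^{-2}),\qquad\limsup\frac{p(n)}n\leq\frac32+O(q^{-1}).
\]
\end{proposition}

\begin{proof}
Let $l$ be large and write $h=|v_l|$, $h'=|v_{l+1}|$ and $b=b_l$. Then $(q-1)h\leq h'\leq(q+1)h$. Suppose that $(q-1)h\leq n\leq(q-1)h'$. These ranges cover all large $n$.

By Lemma~\ref{runs} at level $l+1$, every word of length $n$ occurs in
\[
\cdots v_{l+1}v_{l+1}\,w_{l+1}\,v_{l+1}v_{l+1}\cdots.
\]
Place $w_{l+1}$ at positions $[0,bh)$. Both the part before position $(q-1)h$ and the part from position $bh$ onward are pieces of the periodic sequence $v_{l+1}^\infty$, which has at most $h'$ words of length $n$. Any other word starts at a position $i$ with $(q-1)h-n<i<bh$. Hence
\begin{equation}\label{count}
p(n)\leq n+h'+2h.
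\end{equation}
Taking $n=(q-1)h'$ proves the first claim. For $n\geq(b+q-1)h$, the same inequality gives $p(n)/n\leq1+\frac{q+3}{2q-1}$.

Suppose instead that $n<(b+q-1)h\leq2qh$. Positions $[0,(b+q-1)h)$ carry a power of $v_l$. So the starting positions $0\leq i<(b+q-1)h-n$, all of which were counted above, give at most $h$ distinct words. Therefore
\[
p(n)\leq n+h'+3h-\bigl((b+q-1)h-n\bigr)\leq2n-(q-5)h\leq\Bigl(\frac32+\frac5{2q}\Bigr)n.\qedhere
\]
\end{proof}

\section{Partial mixing for relay subshifts}

This section proves the following statement. Together with Propositions~\ref{linear} and~\ref{slopes}, it gives Theorems~\ref{A} and~\ref{B}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for large $q$ or $Q$ and suitable $L_r$, a relay subshift of type I is $(q^{-1}-Cq^{-2})$-partially mixing, and one of type II is $(1-CQ^{-1})$-partially mixing.
\end{theorem}

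\textit{We first single out the rich pairs of points, whose offset has many nontrivial digits in one round, and show that they are mixed. We then show that a shift by a spacer length usually produces a rich pair. Finally we compare the offsets that arise at a given time.}

Throughout, $f$ and $g$ denote indicators of sets determined by $x_{[-\ell,\ell]}$, for some $\ell$.

\subsection{Rich pairs}

Put $H_r=|B_{k_r}|+\cb e_r$. Then $|B_{k_r+i}|+\cb e_r=Q^iH_r$ for $0\leq i\leq L_r$. For a digit $0\leq d<Q$, let
\[
\psi(d)=\sum_{i<d}(c_i-\cb),
\]
so that $\psi(0)=\psi(Q-1)=0$. For $z\geq0$, let $\Psi(z)$ be the sum of $\psi$ over the base-$Q$ digits of $z$.

For $i\leq i'\leq L_r$, number the copies of $B_{k_r+i}$ that make up $B_{k_r+i'}$ from $0$. By induction on $i'$, the copy numbered $z$ starts at position
\begin{equation}\label{start}
zQ^iH_r+e_r\Psi(z).
\end{equation}
A carry turns digits $Q-1$ into $0$ and alters one further digit. Hence
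\begin{equation}\label{log}
\Psi(z+j)-\Psi(z)=O(\log(j+1))\qquad(j\geq1).
\end{equation}

Set $\gamma=3Q^{-3}$.

\begin{definition}
A \textbf{frame} is a triple $(r,n,m)$ with $4n+4\leq L_r$. Given a frame, an integer $D$ is \textbf{rich} if $\|D/(Q^iH_r)\|\geq\gamma$ for at least $m$ indices $i\in[n+4,3n]$. It is \textbf{very rich} if $\|D/(Q^iH_r)\|\geq2\gamma$ for at least $2m$ such indices.

Let $\Omega=B_{k_r+4n}$. If the origin of $x\in\wX$ lies in a copy of $\Omega$, let $\pi(x)$ be its position in that copy. A pair $(x,y)$ is \textbf{(very) rich} if $\pi(x)$ and $\pi(y)$ are defined and $\pi(y)-\pi(x)$ is (very) rich. Put
\[
E_t=\{x:(x,T^tx)\text{ is rich}\}.
\]
\end{definition}

The triangle inequality for $\|\cdot\|$ gives:
\begin{equation}\label{triangle}
\text{if $\pi(x)$ is defined and $(y,y')$ is very rich, then $(x,y)$ or $(x,y')$ is rich.}
\end{equation}

\begin{lemma}\label{digits}
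For every $\eta>0$ there is $\kappa>0$ with the following property. Suppose that $\|d\theta\|\geq\eta$ for $1\leq d\leq2a$. Suppose that the integer $N$ satisfies $\|N/Q^i\|\geq2Q^{-3}$ for at least $m$ indices $i\in[4,2n]$. Let $I$ be a set of $Q^{2n+1}$ consecutive integers starting at a multiple of $Q^{2n+1}$, with $I$ and $I+N$ nonnegative. Then
\[
\Bigl|\avg_{z\in I}\chi\bigl(\theta(\Psi(z+N)-\Psi(z))\bigr)\Bigr|\leq(1-\kappa)^{m/4}.
\]
\end{lemma}

\begin{proof}
For $0\leq i\leq2n+1$, let $\Gamma_i(N')$ be the same average with $N'$ in place of $N$, taken over $\{\lfloor z/Q^i\rfloor:z\in I\}$. Put $N_i=\lfloor N/Q^i\rfloor$ and
\[
Y_i=\max\bigl(|\Gamma_i(N_i)|,|\Gamma_i(N_i+1)|\bigr).
\]
Split off the last $j$ digits of $z$, and distinguish whether they produce a carry. For $0\leq d\leq Q^j$ this gives
\begin{equation}\label{carry}
\Gamma_i(Q^jN_{i+j}+d)=U\,\Gamma_{i+j}(N_{i+j})+V\,\Gamma_{i+j}(N_{i+j}+1),
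\qquad|U|\leq1-\frac d{Q^j},\quad|V|\leq\frac d{Q^j}.
\end{equation}
In particular, $Y_i\leq Y_{i+1}\leq1$.

Let $0\leq d<Q$, and read indices modulo $Q$. We claim that for $d'=d$ or $d'=d+1$ there is an index $y$ with $y,y+d'\not\equiv-1$ and $c_{y+d'}\neq c_y$.

Suppose not. Then $c_{y+d}=c_y=c_{y+d+1}$ whenever none of the three indices is $-1$. So $c_x=c_{x+1}$ for all $0\leq x\leq Q-3$, except possibly $x=d-1$. If that exception is in range, then $1\leq d\leq Q-2$, and $y=0$ gives $c_d=c_0$. In either case the $c_i$ are all equal, which is false. This proves the claim.

Apply \eqref{carry} with $j=1$ and this $d'$. Each of $U$ and $V$ is $1/Q$ times a sum of numbers of modulus one, indexed by the last digit of $z$. The terms for the digits $y$ and $y+1$ lie in the same sum, and their ratio is $\chi(\theta(c_{y+d'}-c_y))$. Hence $|U|+|V|\leq1-\kappa'$, where $\kappa'>0$ depends only on $\eta$ and $Q$. Therefore
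\[
\min\bigl(|\Gamma_i(N_i)|,|\Gamma_i(N_i+1)|\bigr)\leq(1-\kappa')Y_{i+1}.
\]

If $\|N/Q^i\|\geq2Q^{-3}$, then $N_{i-3}-Q^3N_i\in[2,Q^3-2]$. Apply \eqref{carry} with $j=3$ to $N_{i-3}$ and to $N_{i-3}+1$. In both cases the two bounds on $|U|$ and $|V|$ are at least $Q^{-3}$ and sum to $1$. It follows that
\[
Y_{i-3}\leq(1-\kappa'Q^{-3})Y_{i+1}.
\]
Use this for at least $m/4$ of the given indices, chosen at least $4$ apart.
\end{proof}

\subsection{Mixing on rich pairs}

\begin{definition}
The function $g$ is \textbf{$(M,\delta)$-spread at round $r$} if $\avg_{0\leq j<M}|\cov_g(je_r)|\leq\delta$.
\end{definition}

\begin{proposition}\label{richmix}
Given $M$ and $\delta>0$, there are $m$ and $n_0$ such that the following holds. Let $(r,n,m)$ be a frame with $n\geq n_0$. Let $\ell\leq|B_{k_r}|$, and let $g$ be $(M,\delta)$-spread at round $r$. Then, for every $f$ and every $t$,
\[
\int_{E_t}f\cdot g\circ T^t\,d\mu=\mu(E_t)\mu(f)\mu(g)+O(\sqrt\delta).
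\]
\end{proposition}

\begin{proof}
Write $e=e_r$ and $g_0=g-\mu(g)$. Let $\sigma$ be the spectral measure of $g_0$ for $T^e$, so that $\widehat\sigma(j)=\cov_g(je)$. Put $\eta=1/(10M)$.

The function $|\avg_{0\leq j<M}\chi(j(\theta-\theta_0))|^2$ is at least $\frac12$ when $\|\theta-\theta_0\|\leq\eta$, and its $\sigma$-integral is at most $2\delta$. So every arc of radius $\eta$ has $\sigma$-measure at most $4\delta$. Hence the set of $\theta$ that fail the hypothesis of Lemma~\ref{digits} has $\sigma$-measure $O(\delta)$. Choose $m$ with $(1-\kappa)^{m/2}\leq\delta$, and choose $n_0$ so that $nQ^{-n}\leq\min(\delta,\sqrt\delta)$ for $n\geq n_0$.

\textit{We now estimate the sum of $f\cdot g\circ T^t$ along an arbitrary orbit.}

Let $B=B_{k_r+n}$, $h=|B|$ and $H=Q^nH_r$. The visits to $E_t$ form intervals during which $x$ and $T^tx$ each remain in one copy of $\Omega$. On such an interval, $D=\pi(T^tx)-\pi(x)$ is a constant rich integer.

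In each interval, keep only those copies of $B_{k_r+3n+1}$ in $x$ that lie at least $2H$ from both ends. There are $O(1/|\Omega|)$ intervals per unit time, so we discard a set of density $O(Q^{-n})$.

Fix one of the retained copies. The copies of $B$ inside it are numbered by a set $I$ as in Lemma~\ref{digits}, and the gaps between them fill a proportion $O(Q^{-n})$. For $0\leq u<h$, let $N=\lfloor(u+D)/H\rfloor$, which takes at most two values. By \eqref{start}, position $u$ of copy $z$ in $x$ is opposite position $u+d_z$ of copy $z+N$ in $T^tx$, where
\[
d_z=D-NH-e\bigl(\Psi(z+N)-\Psi(z)\bigr).
\]
For fixed $N$, the $d_z$ are integers and are congruent modulo $e$. Also $\Psi=O(n)$ here.

After discarding $O(ne+\ell)=O(nQ^{-n}h)$ values of $u$, both $u$ and all the $u+d_z$ lie in $[\ell,h-\ell)$. At such positions the values of $f$ and $g_0$ are determined by the word $B$. Denote them by $f[u]$ and $g_0[u+d_z]$.

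Copies of $B$ cover all but $O(Q^{-n})$ of $\wX$. So the average of $f[u]$ over the retained $u$ is $\mu(f)+O(nQ^{-n})$, and this produces the main term. Moreover, each position of $B$ has measure at least $1/(2h)$. Thus, summing over the retained $u$ with a given $N$,
\[
\frac1h\sum_u\Bigl|\avg_{z\in I}g_0[u+d_z]\Bigr|
\leq2\Bigl\|\avg_{z\in I}g_0\circ T^{d_z}\Bigr\|_2
=2\Bigl(\int\Bigl|\avg_{z\in I}\chi\bigl(\theta(\Psi(z+N)-\Psi(z))\bigr)\Bigr|^2d\sigma\Bigr)^{1/2}.
\]
Since $D$ is rich and $|N-D/H|\leq1$, Lemma~\ref{digits} applies to $N$. So the right side is $O(\sqrt\delta)$. These estimates hold along every orbit, and the ergodic theorem completes the proof.
\end{proof}

To find very rich integers, it is enough to look at leading digits. Given $m$ and $\delta$, call a real number $Z>0$ \textbf{generic} if, writing $Z=Q^bZ'$ with $Z'\in[1,Q)$, we have $\|Q^iZ'\|\geq3\gamma$ for at least $2m$ indices $i\in[1,N_0]$. Almost every number is normal. So we may fix $N_0=N_0(m,\delta)$ such that the non-generic part of $[1,Q)$, a finite union of intervals, has length at most $\delta$. Put $\eta_0=\gamma Q^{-N_0-1}/3$.

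\begin{lemma}\label{generic}
Let $(r,n,m)$ be a frame with $n\geq2N_0+10$. Let $Z$ be generic with $Q^{3n/2}\leq Z\leq Q^{5n/2}$. If the integer $D$ satisfies $|D/(ZH_r)-1|\leq3\eta_0$, then $(x,T^Dx)$ is very rich outside a set of measure $O(Q^{-n})$.
\end{lemma}

\begin{proof}
For $1\leq i\leq N_0$, we have $b-i\in[n+4,3n]$ and $|D/(Q^{b-i}H_r)-Q^iZ'|\leq\gamma$. So $D$ is very rich. Since $D=O(Q^{-n}|\Omega|)$, the origins of $x$ and $T^Dx$ lie in the same copy of $\Omega$ outside a set of measure $O(Q^{-n})$.
\end{proof}

\subsection{Dropping to earlier rounds}

Condition on the origin lying in a copy of $C_r$. Let $S_j$ be the number of words $s_r$ in the next $j$ gaps between copies of $C_r$. Let $P_r(j,\cdot)$ be the law of $2aj-S_j$, an integer in $[0,2aj]$.

Given $r$, $\tau\geq1$ and $j\geq1$, consider the Markov chain $j_0=j,j_1,\dots,j_\tau$ with successive kernels $P_{r+\tau-1},\dots,P_r$. Put
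\[
\xi=\tau(2a)^\tau jQ^{-L_r},\qquad\langle G\rangle_t=\int G(x,T^tx)\,d\mu.
\]

\begin{lemma}\label{drop}
Suppose that $G(x,y)\in[0,1]$ depends only on $x_{[-\ell,\ell]}$ and $y_{[-\ell,\ell]}$, where $\ell\leq|B_{k_r}|$, and on $\pi(x)$ and $\pi(y)$ for a frame in round $r$. Then
\[
\langle G\rangle_{je_{r+\tau}}=\mathbb E\,\langle G\rangle_{j_\tau e_r}+O(\xi).
\]
\end{lemma}

\begin{proof}
Let $r'\geq r$, and write $C=C_{r'}$ and $e=e_{r'}$. Suppose that the origins of $x$ and $y$ lie in copies of $C$, at positions $u$ and $u'$ at least $\ell$ from the ends. Then $G(x,y)$ is a function $G[u,u']$ of these positions.

Since $e_{r'+1}=|C|+2ae$, the shift by $je_{r'+1}$ carries position $u$ of a copy of $C$ to position $u+(2aj-S_j)e$ of the $j$-th copy after it, provided that this position is in range. The law of $S_j$ does not depend on $u$. Copies of $C$ cover all but $O(e/|C|)$ of $\wX$. Hence
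\[
\langle G\rangle_{je_{r'+1}}=\sum_iP_{r'}(j,i)\avg_uG[u,u+ie]+O\Bigl(\frac{je+\ell}{|C|}\Bigr).
\]
Up to the same error, $\avg_uG[u,u+ie]=\langle G\rangle_{ie}$. By \eqref{sizes}, the error is $O(jQ^{-L_{r'}})$. Now iterate, noting that $0$ is an absorbing state.
\end{proof}

Let $\beta=0$ in type I and $\beta=Q^{-3}$ in type II.

\begin{lemma}\label{growth}
For every $\eta>0$ there is $j^*$ such that, outside an event of probability $O(\xi)$, the following holds. Whenever $j_i\geq j^*$,
\[
\Bigl|\frac{j_{i'}}{\lambda^{i'-i}j_i}-1\Bigr|\leq\eta\qquad(i\leq i'\leq\tau).
\]
Moreover, given $\delta>0$, there is $\tau_0=\tau_0(j^*,\delta)$ such that, for $\tau\geq\tau_0$,
\[
\mathbb P(j_{\tau_0}\geq j^*)\geq1-\beta-\delta-O(\xi).
\]
\end{lemma}

\begin{proof}
Consider one step from $j$ with kernel $P_{r'}$. Outside an event of probability $O(jQ^{-L_{r'+1}})$, the $j$ gaps lie inside one copy of $B_{k_{r'+2}-4}$. These exceptional events have total probability $O(\xi)$, and we discard them.

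Suppose that the gaps span $y$ copies of $B_{k_{r'+1}}$. By \eqref{start} and \eqref{log}, they span $\cb y+O(\log(j+1))$ copies of $s_{r'+1}$. Counting cells and spacers,
\[
j=(A+\cb)y+O(\log(j+1)),\qquad S_j=(A'+2a\cb)y+O(\log(j+1)).
\]
Thus $2aj-S_j=\lambda j+O(\log(j+1))$. From a large starting value the chain grows geometrically, and the relative errors have arbitrarily small sum. This proves the first claim.

In type I, each gap holds at most one spacer, so $2j-S_j\geq j$. The inequality is strict if the first gap is empty. That happens between adjacent copies of $B_{k_{r'+1}}$, so its probability is bounded below. The chain therefore never decreases, and increases at each step with probability bounded below. This gives the second claim in type I.

In type II, a gap holds at most $a$ spacers unless it lies between adjacent copies of $s_{r'+1}$. The proportion of cells that lie in copies of $s_{r'+1}$ is $\cb/(A+\cb)+O(Q^{-L_{r'+1}})$. Hence $j_1\geq a$ with probability at least $1-Q^{-3}-O(\xi)$.

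For $j\geq a\geq8Q$, at most $Q(j/A+2)\leq j/2$ of the $j$ gaps lie between adjacent copies of $s_{r'+1}$. Then $2aj-S_j\geq aj/2\geq2j$. So the chain at least doubles at every later step.
\end{proof}

Put $\rho_r=e_r/H_r$. These numbers are at most $1$ and are bounded away from $0$. From the formulas for $e_r$ and $|B_{k_r}|$,
\begin{equation}\label{rho}
\rho_r=\frac1{A+\cb}+O(Q^{-L_{r-1}})\qquad(r\geq1).
\end{equation}

\textit{Spreading is inherited by later rounds. It is essential that $M'$ below depends neither on $L_r$ nor on the number of rounds.}

\begin{lemma}\label{inherit}
Given $M$ and $\delta>0$, there is $M'$ with the following property. Let $\tau\geq1$, and suppose that $L_r$ is large enough in terms of $M$, $\delta$ and $\tau$. If $\ell\leq|B_{k_r}|$ and $g$ is $(M,\delta)$-spread at round $r$, then $g$ is $(M',O(\sqrt\delta))$-spread at round $r+\tau$.
\end{lemma}

\begin{proof}
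We may assume that $\delta<1$. Take $m$ and $n_0$ from Proposition~\ref{richmix}, then $N_0$ and $\eta_0$, and then $j^*$ from Lemma~\ref{growth} with $\eta=\eta_0$.

For $\delta M'\leq j<M'$, put $Z=j\lambda^\tau\rho_r$. In this range, the real $j$ for which $Z$ is not generic have total length $O(\delta M')$. They form a number of intervals that is bounded in terms of $N_0$ and $\delta$. So, if $M'$ is large, $Z$ is generic for all but $O(\delta M')$ integers $j$, uniformly in $\tau$ and $\rho_r$. We also take $M'$ so large that, throughout the range, $j\geq j^*$ and
\[
n=\lfloor\tfrac12\log_QZ\rfloor\geq\max(n_0,2N_0+10).
\]

Fix $j$ with $Z$ generic. If $L_r$ is large, then $(r,n,m)$ is a frame and $\xi\leq\delta$. By Lemma~\ref{growth}, outside an event of probability $O(\delta)$, the integer $D=j_\tau e_r$ satisfies the hypothesis of Lemma~\ref{generic}. For such $D$, Proposition~\ref{richmix} with $f=g$ gives $\cov_g(D)=O(\sqrt\delta)$. Lemma~\ref{drop} then gives $\cov_g(je_{r+\tau})=O(\sqrt\delta)$. Average over $j$.
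\end{proof}

\textit{For a fixed multiple of a spacer length we cannot average over $j$. We average over the round instead.}

\begin{lemma}\label{spacer}
Given $m$, $n_0$ and $\delta>0$, there is $S$ with the following property. Suppose that $R>S$ and that $L_{R-S-1}$ is large enough in terms of $m$, $n_0$ and $\delta$. Then there is a frame $(r,n,m)$ with $R-S\leq r<R$ and $n\geq n_0$ such that
\[
\mu\{x:(x,T^{je_R}x)\text{ is not very rich}\}\leq\beta+O(\delta)\qquad(1\leq j\leq Q^2).
\]
\end{lemma}

\begin{proof}
Take $N_0$ and $\eta_0$ as above, and take $j^*$ and $\tau_0$ from Lemma~\ref{growth} with $\eta=\eta_0$. For each $j\leq Q^2$, run the chain downward from round $R$. On the event $j_{\tau_0}\geq j^*$, put
\[
Z_\tau=\frac{j_{\tau_0}\lambda^{\tau-\tau_0}}{A+\cb}.
\]

Since $\log_Q\lambda$ is irrational, rotation by it on $\mathbb R/\mathbb Z$ is uniquely ergodic. So there is $S_1$ such that, for every $Z>0$, at most $O(\delta S_1)$ of the numbers $Z\lambda,\dots,Z\lambda^{S_1}$ are non-generic. Let $S_0\geq\tau_0$ be large, and put $S=S_0+S_1$. By averaging, there is a single $\tau\in(S_0,S]$ such that
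\[
\sum_{j\leq Q^2}\mathbb P\bigl(j_{\tau_0}\geq j^*\text{ and }Z_\tau\text{ is not generic}\bigr)=O(\delta).
\]

Put $r=R-\tau$ and $n=\lfloor\frac12\tau\log_Q\lambda\rfloor$. On the event in question, $j^*\leq j_{\tau_0}\leq(2a)^{\tau_0}Q^2$. So a large enough $S_0$ ensures that $Q^{3n/2}\leq Z_\tau\leq Q^{5n/2}$, that $n\geq\max(n_0,2N_0+10)$, and that $Q^{-n}\leq\delta$.

If $L_{R-S-1}$ is large, then $(r,n,m)$ is a frame and $\xi\leq\delta$. Also, by \eqref{rho}, $|(A+\cb)\rho_r-1|\leq\eta_0$. By Lemma~\ref{growth}, with probability at least $1-\beta-O(\delta)$, Lemma~\ref{generic} applies to $D=j_\tau e_r$ and $Z=Z_\tau$. Now apply Lemma~\ref{drop} to the indicator of the very rich pairs.
\end{proof}

\subsection{Choice of the round lengths}

\begin{proposition}\label{choice}
The lengths $L_r$ can be chosen so that the following holds. For all $f$, $g$ and $\epsilon>0$, and every sufficiently large $R$, there is a frame in a round earlier than $R$ such that
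\begin{enumerate}
\item[(i)] $\mu(f\cdot g\circ T^t)\geq\mu(E_t)\mu(f)\mu(g)-\epsilon$ for every $t$; and
\item[(ii)] $\mu\{x:(x,T^{je_R}x)\text{ is not very rich}\}\leq\beta+\epsilon$ for $1\leq j\leq Q^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal F_r$ be the finite set of indicators determined by $x_{[-r,r]}$. Note that $r\leq|B_{k_r}|$. Choose any admissible $L_0$, and put $R_0=0$.

Suppose that $L_0,\dots,L_{r-1}$ have been chosen. They determine $X^{(r)}$. By Lemma~\ref{wm}, there is $M$ such that every $g\in\mathcal F_r$ satisfies $\avg_{0\leq j<M}|\cov_g(je_r)|\leq1/(2r)$ in $X^{(r)}$.

Starting from $(M,1/r)$, two applications of Lemma~\ref{inherit} give parameters $(M',\delta')$ and $(M'',\delta'')$, with $\delta''=O(r^{-1/4})$. From $(M'',\delta'')$, Proposition~\ref{richmix} gives $m$ and $n_0$. From $m$, $n_0$ and $\delta''$, Lemma~\ref{spacer} gives $S$. Put
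\[
R_r=\max(R_{r-1}+1,\ r+S+2).
\]
We call these the constants of stage $r$. They have all been fixed before $L_r$ is chosen.

Now choose $L_r>L_{r-1}$, subject to Lemma~\ref{coprime}, large enough for the following four requirements.
\begin{enumerate}
\item[(a)] Every $g\in\mathcal F_r$ is $(M,1/r)$-spread at round $r$. This holds for large $L_r$, whatever the later choices, because the relevant covariances in both $X$ and $X^{(r)}$ are approximated by averages inside the word $B_{k_{r+1}-4}$.
\item[(b)] Lemma~\ref{inherit} applies at round $r$ to $(M,1/r)$ with $\tau=1$.
\item[(c)] $L_r$ exceeds the threshold of Lemma~\ref{spacer} for the constants of stage $r$.
\item[(d)] If $r\geq2$, Lemma~\ref{inherit} applies at round $r$ to the pair $(M',\delta')$ of stage $r-1$, for every $\tau\leq R_r$.
\end{enumerate}

Let $R_r\leq R\leq R_{r+1}$ and $f,g\in\mathcal F_r$, and use the constants of stage $r$. By (a) and (b), $g$ is $(M',\delta')$-spread at round $r+1$. By (d) at stage $r+1$, it is $(M'',\delta'')$-spread at every round from $r+2$ to $R$.

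By (c), Lemma~\ref{spacer} provides a frame in one of these rounds, and (ii) holds for it with error $O(\delta'')$. Proposition~\ref{richmix} gives (i) with error $O(\sqrt{\delta''})$. Both errors tend to $0$ as $R\to\infty$.
\end{proof}

\subsection{Proof of partial mixing}

From here on the implied constants are absolute. Fix $f$, $g$ and $\epsilon$, a large round $R$, and the frame given by Proposition~\ref{choice}. Write $e=e_R$.

Let $V$ be one of the words $B_k$, $v_{2k}$ or $v_{2k+1}$, with $k$ in round $R$. A position in a copy of $V$ determines $\pi$, or determines that $\pi$ is undefined. So we may speak of rich pairs of positions of $V$.

\begin{lemma}\label{exclude}
Suppose that copies of $V$ cover at least half of $\wX$. Let $d_1,\dots,d_y$ be distinct integers, congruent modulo $e$ and within $Q^2e$ of one another. Consider the positions $u$ of $V$ for which every $u+d_i$ is also a position of $V$. For all but $O(y^2(\beta+\epsilon)|V|)$ of them, at most one of the pairs $(u,u+d_i)$ fails to be rich.
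\end{lemma}

\begin{proof}
Each position of $V$ has measure at least $1/(2|V|)$. So by (ii), for each $i\neq i'$, the pair $(u+d_i,u+d_{i'})$ is very rich for all but $2(\beta+\epsilon)|V|$ values of $u$. By (ii) again, $\pi$ is defined at all but $2(\beta+\epsilon)|V|$ positions. Apply \eqref{triangle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t$ be large. By Proposition~\ref{choice}(i), it suffices to bound $\mu(E_t)$ from below and then let $\epsilon\to0$.

\medskip
\textit{Type I.} Choose $l$ with $2|v_l|\leq t<2|v_{l+1}|$, and let $R$ be the round containing $\lfloor l/2\rfloor$. Write $v=v_l$, $w=w_l$ and $h=|v|$. For $0\leq u<h$, put $N=\lfloor(u+t)/h\rfloor$, so that $2\leq N\leq2q+2$.

Let $F_i$ be the frequency of strings of $N+1$ level-$l$ letters that begin and end with $v$ and contain exactly $i$ letters $w$. In such a string, the shift by $t$ carries position $u$ of the first letter to position
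\[
u+t-Nh-i(|w|-h)
\]
of the last letter. For $i\leq2$, this position is in range for all but $O(e)=O(h/q)$ values of $u$.

We claim that two consecutive $F_i$ with $i\leq2$ are both at least $q^{-1}-O(q^{-2})$. We use Lemma~\ref{runs}.

Suppose that $N\leq q+1$. Each long run contains at least $q-2$ strings $v^{N+1}$, which bounds $F_0$. Each $w$ lies in a string $v^{\lfloor N/2\rfloor}wv^{\lceil N/2\rceil}$, which bounds $F_1$.

Suppose that $N\geq q+2$. Each $w$ followed by a long run lies in a string $v^ywv^{N-y}$ for every $5\leq y\leq q-1$, which bounds $F_1$. Each short run lies in a string $v^ywv^{q-1}wv^{y'}$ with $y+y'=N-q$ and $1\leq y,y'\leq q-1$, which bounds $F_2$. This proves the claim.

The two corresponding target positions differ by $e$. Apply Lemma~\ref{exclude} with $V=v$ and $\beta=0$, once for each of the at most two values of $N$. For all but $O(q^{-1}+\epsilon)h$ values of $u$, at least one of the two targets forms a rich pair with $u$. There are at least $1/(h+e)$ letters per unit length. Hence
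\[
\mu(E_t)\geq q^{-1}-O(q^{-2})-O(\epsilon).
\]

\medskip
\textit{Type II.} We first check that, for all large $k$, copies of $B_k$ cover all but $3Q^{-3}$ of $\wX$. Let $k$ be in round $r$. By \eqref{sizes}, the spacers inside $B_{k_{r+1}}$ that lie outside copies of $B_k$ fill a proportion at most $\cb e_r/|B_k|\leq Q^{-3}$. Likewise, the complement of the copies of $B_{k_{r+1}}$ has measure at most $Q^{-3}+o(1)$.

Choose the largest $k$ with $t\geq(1-1/Q)|B_k|$, and let $R$ be its round. Write $h=|B_k|$, so that $e\leq2Q^{-4}h$. For all but $O(h/Q)$ positions $u$, the integer $N=\lfloor(u+t)/h\rfloor$ satisfies $1\leq N\leq Q-1$.

The mean gap between successive copies of $B_{k+1}$ is $O(Q^{-2}h)$. So all but a proportion $O(1/Q)$ of the copies are followed by a gap of length $G\leq h/Q$. Fix such a copy, and number its $Q$ copies of $B_k$ by $0\leq z<Q$. Continue the numbering through the next copy of $B_{k+1}$. The distance from copy $z$ to copy $z+N$ is
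\[
\begin{cases}
Nh+e\sum_{i=z}^{z+N-1}i&\text{if }z<Q-N,\\[4pt]
Nh+G+e\Bigl(\sum_{i=z}^{Q-2}i+\sum_{i=0}^{z+N-Q-1}i\Bigr)&\text{if }z\geq Q-N.
\end{cases}
\]
As $z$ varies, these distances form two arithmetic progressions, with the nonzero differences $Ne$ and $(N-Q)e$. Each progression has diameter at most $Q^2e$, and every distance is $Nh+O(h/Q)$.

Thus, for all but $O(h/Q)$ values of $u$ and for every $z$, the shift by $t$ carries position $u$ of copy $z$ into copy $z+N$. Apply Lemma~\ref{exclude} with $V=B_k$ to each progression. For all but a further $O(Q^{-1}+Q^2\epsilon)h$ values of $u$, at least $Q-2$ of the $Q$ resulting pairs are rich. Hence
\[
\mu(E_t)\geq1-O(Q^{-1})-O(Q^2\epsilon).\qedhere
\]
\end{proof}

\section{Small word complexity limits partial mixing}

\begin{proposition}\label{return}
Let $\mu$ be a nonatomic ergodic measure on a subshift with $K=\liminf p(n)/n<2$. Then there are $t_i\to\infty$ such that, for every $\ell$,
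\[
\limsup_i\mu\{x:x_{[0,\ell)}\neq x_{[t_i,t_i+\ell)}\}\leq1-\frac1K.
\]
\end{proposition}

\begin{proof}
Passing to the support of $\mu$ does not increase $K$. So we may assume that the subshift is infinite and that its Rauzy graphs are strongly connected. In particular, $p(n+1)-p(n)\geq1$ for all $n$.

Let $K<K'<2$, and take a large $n'$ with $p(n')\leq K'n'$. Let $n<n'$ be the largest index with $p(n+1)-p(n)=1$. All later differences below $n'$ are at least $2$. So $n$ exists, $n\to\infty$ as $n'\to\infty$, and $p(n+1)\leq K'(n+1)$.

The Rauzy graph of order $n$ has exactly one vertex $W$ with two outgoing edges. It is the union of two simple loops at $W$. Let $U$ and $V$ be their labels. Once the loops meet, they coincide until they return to $W$. If they share $y\geq0$ edges, then
\[
|U|+|V|-y=p(n+1).
\]

The words $WU$ and $WV$ both end in $W$, and they share a suffix of length $n+y$. Hence, for any word $P$ ending in $W$, the words $PUV$ and $PVU$ can differ only in the $D$ positions following $P$, where
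\[
D=|U|+|V|-n-y=p(n+1)-n.
\]

From some position onward, a typical sequence $x$ has the form $WU_1U_2\cdots$ with each $U_i\in\{U,V\}$. Let $\phi_U$ and $\phi_V$ be the numbers of loops of each kind per unit length. Then $\phi_U|U|+\phi_V|V|=1$. By symmetry, we may assume that $\phi_V\leq1/(|U|+|V|)$.

Transform $WUU_1\cdots U_i$ into $WU_1\cdots U_iU$ by moving $U$ to the right, one loop at a time. Passing a $U$ changes nothing. Passing a $V$ changes letters only within one interval of length $D$. So $x$ and its shift by $t=|U|$ disagree only on a family of intervals of length $D$ that has frequency $\phi_V$. Therefore
\[
\mu\{x:x_{[0,\ell)}\neq x_{[t,t+\ell)}\}\leq(D+\ell)\phi_V\leq\frac{p(n+1)-n+\ell}{p(n+1)}.
\]
Letting $n\to\infty$ and $K'\downarrow K$ gives a sequence $t_i$ with the stated bound.

If some value $t$ occurred infinitely often among the $t_i$, then for every $\ell$ the set $\{x_{[0,\ell)}=x_{[t,t+\ell)}\}$ would have measure at least $1/K$. By invariance, the finitely many points of period $t$ would then have positive measure. This is impossible because $\mu$ is nonatomic. So $t_i\to\infty$.
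\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $K<2$ and that $\mu$ is $\alpha$-partially mixing. Summing over the cylinders $A$ of length $\ell$, Proposition~\ref{return} gives
\[
1-\frac1K\geq\liminf_i\sum_A\mu(A\cap T^{-t_i}A^c)\geq\alpha\Bigl(1-\sum_A\mu(A)^2\Bigr).
\]
Since $\mu$ is nonatomic, the last sum tends to $0$ as $\ell\to\infty$. Hence $K\geq1/(1-\alpha)$.

If $K=1$, Proposition~\ref{return} gives $\mu(A\triangle T^{-t_i}A)\to0$ for every cylinder $A$. The same then holds for every measurable set, so $\mu$ is rigid.
\end{proof}

\end{document}
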